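# Edge Partitions into Spanning Trees Need Many Crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct complete geometric graphs on $2n$ vertices for which every partition into $n$ spanning trees has $\Omega(n^{2+1/11})$ crossings between edges of the same tree. Thus an average edge is crossed polynomially often by its own tree. In particular, there is no constant $k$ such that every complete geometric graph of even order can be partitioned into $k$-planar spanning trees. This answers a question of Aichholzer, Obenaus, Orthaber, Paul, Schnider, Steiner, Taubner, and Vogtenhuber.

## 1 Introduction

Let $P$ be a finite set of points in the plane in *general position*, meaning that no line contains three of them. The *complete geometric graph* $K(P)$ joins every two points of $P$ by a segment. Two edges *cross* if their relative interiors meet. A subgraph is *$k$-planar* if each of its edges crosses at most $k$ of its other edges, and *plane* if it is $0$-planar.

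If $|P|=2n$, the edges of $K(P)$ can be partitioned into $n$ spanning trees. A *monochromatic crossing* of such a partition is a crossing pair of edges from the same tree. It was long conjectured that monochromatic crossings can always be avoided (see [5]). After Obenaus and Orthaber [10] refuted this, it was asked whether the conjecture holds approximately.

**Question 1** ([2]). *Is there a constant $k$ such that $K(P)$ has a partition into $k$-planar spanning trees whenever $|P|$ is even?*

**Related Work.** Partitions into plane spanning trees exist for sets in convex position [3], for sets with $n$ pairwise crossing edges [5], and for regular wheels [1]. Every set of $N$ points admits $\lfloor N/3\rfloor$ edge-disjoint plane spanning trees [4]. If the trees need not be spanning, then $(1-c)N$ plane trees suffice to partition $K(P)$, for an absolute constant $c>0$. This was recently shown by Gehrunger [8]; see also [7, 11].

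Aichholzer et al. [2] began the study of partitions in which some crossings are allowed. They showed that $N$ points in convex position need $\Theta(N/\sqrt k)$ $k$-planar subgraphs. They also showed that every complete geometric graph of even order has a partition into spanning trees without three pairwise crossing edges.

The counterexamples of [10] have a single interior point, and such sets force at most $O(n^2)$ monochromatic crossings. Indeed, take a plane partition for convex position and move one vertex inside. Every monochromatic crossing then involves one of the $2n-1$ edges at that vertex.

**Contribution.** We answer Question 1 in the negative, even if $k$ may grow like a small power of $n$ and crossings are only counted on average.

**Theorem 2.** *There is a constant $c>0$ such that for every sufficiently large $n$ there is a set $P_n$ of $2n$ points in general position for which every partition of $K(P_n)$ into spanning trees has at least $c\,n^{2+1/11}$ monochromatic crossings.*

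Since there are fewer than $2n^2$ edges, we obtain the following.

**Corollary 3.** *The graph $K(P_n)$ has no partition into $k$-planar spanning trees with $k<c\,n^{1/11}$.*

Theorem 2 equally rules out every other relaxation of planarity that allows a tree only $O(n)$ crossings.

Our point sets consist of a *core*, which holds almost all the points, and groups of *satellites* far away in many directions. Every tree has to reach the satellites, so it typically sends out a ray in each of these directions. We follow the starting point of this ray as the direction turns. If there are few crossings, this point has very little freedom to move, and the movements of the $n$ trees turn out to be incompatible.

We describe the rotation by the allowable sequences of Goodman and Pollack [9]. Following a moving pivot is in the spirit of Dey's convex chains [6]. The core consists of four clusters in non-convex position, a configuration that was used for upper bounds in [7, 12].

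Section 2 defines the point sets, Section 3 derives the structure of a partition with few crossings, and Section 4 completes the proof.

## 2 The Point Sets

### 2.1 The Core

Let $c_1,c_2,c_3$ be the corners of an equilateral triangle in counterclockwise order, and let $c_0$ be its center. Assume that no two of these points lie on a vertical line. For an integer $m$ and a sufficiently small $\delta=\delta(m)>0$, define four *clusters*
$$C_i=\{c_i+(-\delta^3j^2,\ \delta j): 1\le j\le m\},\qquad i=0,1,2,3.$$
Their union $A$ is the *core*. It is in general position.

For a direction $\theta$, we say that $a$ is *below* $a'$ if $a'$ lies to the left of the line through $a$ with direction $\theta$. Let $\theta$ turn counterclockwise. When it passes the direction of $a'-a$, the point $a$ moves from just below $a'$ to just above it, and we say that $a$ *overtakes* $a'$. The swaps of a half-turn fall into seven separate *phases*, which we divide into *rounds*.

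- In each of six *exchange phases*, one cluster passes another, and the order inside each cluster stays fixed. Label both clusters $1,\dots,m$ from bottom to top. They are translates of each other and equally spaced up to $O(\delta^3)$, so the pairs $(p,q)$ swap in increasing order of $q-p$. Point $p$ of the lower cluster overtakes point $q$ of the upper cluster in round $q-p+m$ of the phase.
- In the *reversal phase*, $\theta$ is almost vertical and each cluster is reversed. The line through points $j$ and $j'$ of a cluster is parallel to $(-\delta^2(j+j'),1)$. These points swap in round $j+j'$ of the phase.

We give each phase $3m$ rounds. The last $m$ are empty and form a *pause*. A full turn thus has $42m$ rounds. Number all rounds consecutively, and choose increasing directions $\theta_t$ with $\theta_{t+21m}=\theta_t+\pi$ such that the swaps of round $t$ happen strictly between $\theta_t$ and $\theta_{t+1}$.

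The *rank* of a point at *time* $t$ is its position, from $1$ to $4m$, in the order for $\theta_t$. In round $t$, a point $a$ *rises* if it overtakes a point and *falls* if it is overtaken. Its *velocity* $\operatorname{vel}_t(a)$ is then $1$ or $-1$, respectively, and it is $0$ otherwise. If $p$ rises in round $t$, we call $q$ a *target* of $p$ at time $t$ if $p$ overtakes $q$ in some round $t'$ and rises in all rounds between $t$ and $t'$. Here $t'<t$ is allowed.

The following can be read off from the formulas $q-p+m$ and $j+j'$.

**Observation 4.**

1. *In each round, the swapping pairs fill at most four* active intervals *of the order: one in an exchange phase, and one per cluster in a reversal phase.*
2. *From one round to the next, only $O(1)$ points change their velocity.*
3. *Let $p$ rise in round $t$. Every falling point $q$ of its active interval is a target of $p$, and if their pairs are $d$ pairs apart, then $p$ overtakes $q$ in round $t\pm d$. In an exchange phase, every point of the cluster being passed is a target of $p$.*

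### 2.2 The Satellites

Put $\varepsilon=n^{-1/11}$. Let $S$ be the smallest odd integer with $S\ge\varepsilon^{-2}$, let $m$ be the largest multiple of $S$ with $4m\le(2-\varepsilon)n$, and put $h=42m/S$. The multiples of $h$ are the *sample times*. There are $S$ of them in a full turn. As $S$ is odd, a half-turn lasts an odd multiple of $h/2$ rounds.

The remaining $2n-4m$ points form the set $Z$ of *satellites*. Distribute them as evenly as possible over $S$ groups $Z_t$, one for each sample time $t$ modulo $42m$. If $b$ is the smallest group size, then
$$m=(\tfrac12-o(1))n,\qquad |Z|=\Theta(\varepsilon n),\qquad h=\Theta(\varepsilon^2n),\qquad b=\Theta(\varepsilon^3n).$$

Let $R(a,t)$ be the ray from $a\in A$ in direction $\theta_t$. We place $Z_t$ in a unit disk very far away in direction $\theta_t$, keeping $P_n=A\cup Z$ in general position. Edges from $a$ to $Z_t$ converge to $R(a,t)$ as the distance grows. So we may assume that whenever two such rays cross, or such a ray crosses an edge of $K(A)$, the corresponding edges of $K(P_n)$ cross as well.

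**Lemma 5.**

1. *If $s<s'<s+21m$ and $a'$ is below $a$ at both times $s$ and $s'$, then $R(a,s)$ crosses $R(a',s')$.*
2. *Let $q$ be a target of $p$ at time $t$, and let $w\in A$. If $p$ lies between $q$ and $w$ at time $t$, then $qw$ crosses $R(p,t)$.*
3. *Let $q$ be a target of $p$ at a sample time $t$, overtaken in a round $t'$ with $|t'-t|<h/2$. If $s$ is a sample time and $R(q,s)$ meets the line supporting $R(p,t)$, then these two rays cross.*

*Proof.* For part 1, write $a'-a=\lambda u-\lambda'u'$, where $u,u'$ are the unit vectors of the two directions. The hypotheses say precisely that $\lambda,\lambda'>0$.

For parts 2 and 3, rotate the plane so that $\theta_t=0$. Assume that $p$ is below $q$; the other case is the mirror image with time reversed. Let $\alpha\in(0,\pi)$ be the direction of $q-p$. If $\alpha<\beta<\pi$, then the ray from $q$ in direction $\beta-\pi$ meets the horizontal line through $p$ to the right of $p$, and so it crosses $R(p,t)$.

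In part 2, let $\beta$ be the direction of $q-w$. The point $w$ cannot pass $p$ while $p$ rises, so $p$ overtakes $q$ before $w$ does. Hence $\alpha<\beta$. The crossing lies on $qw$ because $w$ is below $p$.

In part 3, we have $\beta=\theta_{s'}$ with $t<s'<t+21m$ and $s'\equiv s+21m \pmod{42m}$. Then $s'-t$ is an odd multiple of $h/2$. Hence $s'>t'$, and again $\alpha<\beta$. ∎

## 3 Partitions with Few Crossings

Suppose that the sets $P_n$ do not satisfy Theorem 2. Then, along an infinite sequence of values of $n$, there are partitions into spanning trees with
$$X=o(n^2/\varepsilon)$$
monochromatic crossings. All asymptotic statements refer to this sequence. Root every tree $T$ at a core point, and write $\pi_T(a)$ for the parent of $a$. Every edge of $K(P_n)$ is the parent edge of exactly one of its endpoints in exactly one tree.

We study the following random experiment. Independently and uniformly, choose one of the $n$ trees $T$ and one satellite $z_t$ from each group $Z_t$. Call $a(t)=\pi_T(z_t)$ the *pivot* at time $t$, and call $z_ta(t)$ a *chosen edge*. Since the trees are edge-disjoint,
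$$\Pr[a(t)=a]\le 1/n\qquad\text{for every point }a. \tag{1}$$

Split the sample times of a full turn into $W=O(1/\varepsilon)$ *windows* of at most $\lceil1/\varepsilon\rceil$ consecutive times, and repeat this periodically. A window covers the $O(\varepsilon n)$ rounds from its first sample time until the next window starts. A sample time $t$ is *regular* if $a(t)$ is a core point whose velocity is constant on the window of $t$. If any two chosen edges cross, however, we declare all times irregular.

For regular $t$, let $r(t)$ be the rank of $a(t)$ at time $t$, and let $v(t)=\operatorname{vel}_t(a(t))$. For irregular $t$, put $v(t)=0$.

**Observation 6.** *Each sample time is regular with probability $1-O(\varepsilon)$. If $s<s'<s+21m$ are regular, then $a(s')$ is not below $a(s)$ at both times.*

*Proof.* There are $O(\varepsilon n)$ satellites, and only $O(\varepsilon n)$ core points change their velocity in a given window. By (1), the pivot is one of these with probability $O(\varepsilon)$. Two chosen edges cross with probability at most $X/(nb^2)=o(\varepsilon^4)$. The second statement is Lemma 5(1). ∎

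### 3.1 Pivots Rise at Least as Often as They Fall

Put $G=\lceil\varepsilon^4n\rceil<h/2$. At each sample time, cut the active intervals into $O(n/G)$ *blocks* of at most $G$ consecutive swapping pairs. Sums over $t$ range over the sample times of one full turn unless stated otherwise.

**Lemma 7.** *With $B$ ranging over the blocks at time $t$,*
$$\sum_t\sum_B\max\bigl(0,\,-\mathbb E[v(t)\,\mathbf 1_{a(t)\in B}]\bigr)=O(\varepsilon S).$$

*Proof.* The idea is that edges from rising points to $Z_t$ trap the falling points between them.

Put $\kappa=\lceil\varepsilon^{-3}\rceil$. Fix $t$, a block $B$, and a tree $T$. Let $B^+$ and $B^-$ be the sets of rising and falling points of $B$ whose parents lie in $Z_t$. Consider a point $p\in B^+$ that is not among the $\kappa$ lowest or the $\kappa$ highest points of $B^+$. Let $q$ be the point that $p$ overtakes in round $t$. Then one of the following holds:

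- $q$ is the root;
- $q\in B^-$;
- $\pi_T(q)\in B$;
- the parent edge of $q$ crosses the parent edges of at least $\kappa$ points of $B^+$.

Indeed, $q$ has at least $\kappa$ points of $B^+$ on either side, and it is a target of all of them. If $\pi_T(q)\in A\setminus B$, then Lemma 5(2) gives the last case. If $\pi_T(q)$ lies in a group $Z_s\neq Z_t$, then $\theta_s$ is not parallel to $\theta_t$, and Lemma 5(3) gives the last case.

Let $e_T(B)$ be the number of edges of $T$ inside $B$. Let $X_T(B)$ be the number of ordered crossing pairs of edges of $T$ whose second edge joins $B$ to $Z_t$. We have shown that
$$|B^+|-|B^-|\le 2\kappa+1+e_T(B)+X_T(B)/\kappa. \tag{2}$$
A block spans at most $2G^2$ edges. Summed over all $t$, $B$, and $T$, the right-hand side of (2) is therefore
$$O\Bigl(S\,\frac nG\,(n\kappa+G^2)+\frac X\kappa\Bigr)=O(\varepsilon^{-9}n+\varepsilon^2n^2)=O(\varepsilon^2n^2).$$

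Now let $d_t(a)$ be the number of trees in which the parent of $a\in A$ lies in $Z_t$. The other $|Z_t|-d_t(a)$ edges from $a$ to $Z_t$ are parent edges of satellites, so
$$\Pr[a(t)=a]=\frac{|Z_t|-d_t(a)}{n|Z_t|}.$$
The velocities in a block sum to zero. Hence
$$-\sum_{a\in B}\operatorname{vel}_t(a)\Pr[a(t)=a]=\frac1{n|Z_t|}\sum_T\bigl(|B^+|-|B^-|\bigr).$$
The positive parts of these quantities sum to $O(\varepsilon^2n^2/(nb))=O(\varepsilon S)$. By Observation 6, setting $v(t)=0$ at irregular times changes this sum by $O(\varepsilon S)$. ∎

We have $h/m=42/S$, and blocks have size $o(m)$. So for every fixed continuous function $\varphi\ge0$, Lemma 7 gives
$$\mathbb E\Bigl[\frac hm\sum_{t\text{ regular}}\varphi\Bigl(\frac tm,\frac{r(t)}m\Bigr)v(t)\Bigr]\ge-o(1). \tag{3}$$
The same holds if $t$ is restricted to a prescribed interval.

### 3.2 Pivots Hardly Jump

Observation 6 essentially allows the pivot to jump only upwards. Yet its rank returns to the initial value after a full turn, and by Lemma 7 falling cannot make up for the jumps. To state this precisely, define for regular $t\ge0$
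$$D(t)=r(t)-h\sum_{0\le s<t}v(s),$$
where $s$ ranges over sample times.

**Lemma 8.** *There is a random variable $g\ge0$ with $\mathbb E g=O(\varepsilon n)$ such that $|h\sum_t v(t)|\le g$, and $|D(s')-D(s)|\le g$ for all regular $s<s'\le s+42m$.*

*Proof.* Let $I$ be the number of irregular times in a full turn, and put $\Delta=h(I+4W+4)$. Then $\mathbb E\Delta=O(\varepsilon n)$. We first show that
$$D(s')-D(s)\ge-\Delta\qquad\text{for regular }s\le s'\le s+42m. \tag{4}$$
We use three kinds of steps between regular times $t<t'$.

(a) Suppose that $t,t'$ lie in one window and $v(t)=v(t')=1$. The two pivots do not swap between these times, so $a(t')$ is not below $a(t)$ at time $t'$. Thus $r(t')-r(t)\ge t'-t$, and $D(t')\ge D(t)$.

(b) Suppose that $t,t'$ are consecutive regular times in one window, with $i$ irregular times between them, and that $v(t)\le0$. Then $a(t)$ overtakes no point between these times, so again $a(t')$ is not below $a(t)$ at time $t'$. Thus $r(t')-r(t)\ge(t'-t)v(t)$, and $D(t')\ge D(t)-hi$.

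(c) Suppose that $t,t'$ are any consecutive regular times, with $i$ irregular times between them. Ranks change by at most one per round, so Observation 6 gives $r(t')-r(t)\ge-(t'-t)$. (This is trivial if $t'-t\ge21m$.) Thus $D(t')\ge D(t)-h(i+2)$.

To get from $s$ to $s'$, use (a) once in each window, between its first and last time in $[s,s']$ with $v=1$. Otherwise move through consecutive regular times. All these steps are of kind (b), except at most two per window: the step from that last time, and the step that leaves the window. At most $W+1$ windows are involved, so (4) follows.

Put $J=-h\sum_t v(t)$ and $g=J+2\Delta$. Lemma 7 gives $\mathbb EJ\le O(\varepsilon n)$. If no time is regular, then $J=0$ and the claims hold. Otherwise $J=D(s+42m)-D(s)\ge-\Delta$ for any regular $s$, so $g\ge\max(\Delta,|J|)$. Finally, (4) applied to $s'$ and $s+42m$ gives $D(s')-D(s)\le J+\Delta\le g$. ∎

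### 3.3 Opposite Directions

Next we show that a rising pivot forces its tree to use many core edges, and that two trees cannot do so at the same place from opposite directions. The counting rests on a stopping-time argument of Calderón–Zygmund type. A *walk* is a sequence of distinct *cells* (points of $\mathbb Z^2$) in which consecutive cells have distance one.

**Lemma 9.** *Consider $M$ walks, each of which* owns *some of its cells, such that no cell has two owners. Suppose that every walk has more than $2\lambda$ cells and owns all but at most $\lambda$ of them. Then at most $144\lambda M$ pairs of walks share a cell.*

*Proof.* Halve every walk recursively, as evenly as possible, down to single cells. Call all the resulting subwalks, including the walk itself, *pieces*. A piece is *poor* if its walk owns at most half of its cells. The maximal poor pieces of a walk are disjoint, so their total size is at most $2\lambda$.

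Let two walks share a cell. At least one of them does not own it. Among the poor pieces of both walks that contain this cell, choose a largest one, $F$, and let $s\le2\lambda$ be its size. In the other walk, take the smallest piece that contains the cell and has more than $s$ cells. It has at most $2s+1$ cells and is not poor. So the other walk owns more than $s/2$ cells at distance less than $3s$ from the first cell of $F$.

For a given $F$, at most $(6s)^2/(s/2)=72s$ walks have this property. Summing over all maximal poor pieces proves the lemma. ∎

Fix an exchange phase in which the lowest cluster $C$ passes the second lowest cluster $C'$, and label their points as in Section 2.1. We identify the edge from $p\in C$ to $q\in C'$ with the cell $(p,q)$.

At each sample time $t$ of this phase with $v(t)=1$, the pivot $p(t)\in C$ overtakes some $q(t)\in C'$. Let $\Pi$ be the bounding rectangle of the cells $(p(t),q(t))$, or the single cell $(1,1)$ if there are none. Half a turn later, $C'$ passes $C$. Define $\Pi^*$ from that phase in the same way, keeping the names of the cells.

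Let $t_1\le t_2$ be the first and last times that contribute to $\Pi$, and put $p_i=p(t_i)$ and $q_i=q(t_i)$. By Observation 6, $p(t)$ is non-decreasing. Moreover, $q(t)-p(t)-t$ is constant, and $r(t)=p(t)+q(t)-1$. Hence $\Pi=[p_1,p_2]\times[q_1,q_2]$ and
$$r(t_2)-r(t_1)=2(p_2-p_1)+t_2-t_1.$$
Lemma 8 now gives
$$2(p_2-p_1)+h\cdot\#\{\text{sample times }t\in[t_1,t_2]:v(t)\ne1\}\le g. \tag{5}$$
In particular, consecutive values of $q(t)$ differ by at most $h+g$. The same statements hold for $\Pi^*$, with the two clusters interchanged and their labels reversed.

We say that $\Pi$ *crosses* $\Pi^*$ if the $p$-range of $\Pi$ lies in the interior of that of $\Pi^*$, and the $q$-range of $\Pi^*$ lies in the interior of that of $\Pi$.

**Proposition 10.** *Fix $\gamma>0$, and take $\Pi$ and $\Pi^*$ from two independent runs of the experiment. The probability that they cross and both have a side longer than $\gamma m$ is $o(1)$.*

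*Proof.* We first find a walk in $\Pi$ that consists almost entirely of edges of $T$. Let $q_1\le q<q_2$, and suppose that $w=\pi_T(q)$ is a core point. The point $q$ is a target of every $p(t)$. By Lemma 5(2), the edge $qw$ crosses a chosen edge in each of the following cases.

- If $w\notin C\cup C'$, or if $w\in C\setminus[p_1,p_2]$, then the pivot lies between $q$ and $w$ at time $t_1$ or at time $t_2$.
- If $w\in C'$ and $|w-q|>h+g$, then $\min(q,w)<q(t)\le\max(q,w)$ for some $t$. At that time the pivot lies between $q$ and $w$.

Choose an integer $k=o(1/\varepsilon)$ with $X=o(kn^2)$. In expectation, $T$ has at most

- $2X/(nb)$ edges that cross a chosen edge,
- $4m|Z|/n$ edges between $A$ and $Z$,
- $\sqrt\varepsilon\,m$ edges inside $C'$ whose labels differ by at most $\sqrt\varepsilon\,n$, and
- $2X/(kn)$ edges that cross more than $k$ edges of $T$.

All four numbers are $o(n)$. Also, $h+g\le\sqrt\varepsilon\,n$ with probability $1-o(1)$. Let $Q$ be the set of those $q\in[q_1,q_2]$ whose parent lies in $[p_1,p_2]\subseteq C$ and whose parent edge has at most $k$ crossings in $T$. By Markov's inequality, with probability $1-o(1)$ the set $Q$ misses only $o(n)$ points of $[q_1,q_2]$.

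If $q<q'$ lie in $Q$ and $\pi_T(q)>\pi_T(q')$, then their parent edges cross. So the sequence $(\pi_T(q))_{q\in Q}$ descends across any given threshold at most $k$ times: the edge just before the first descent crosses the edge just after each descent. By (5), the total variation of this sequence is at most $(2k+1)g$, which has expectation $o(n)$.

Join the cells $(\pi_T(q),q)$ for $q\in Q$ in order by shortest walks, and extend the result straight to the sides $q=q_1$ and $q=q_2$ of $\Pi$. Let this walk own exactly the cells $(\pi_T(q),q)$ with $q\in Q$. There is a number $\lambda=o(n)$ such that, with probability $1-o(1)$, the walk owns all but at most $\lambda$ of its cells. In the same way we get a walk that traverses $\Pi^*$ in the $p$-direction. The cells it owns are parent edges of their endpoints in $C$.

Now condition on the satellites chosen in both runs. The $n$ choices of the tree in each run give at most $2n$ walks, and no cell has two owners. Keep the walks that have more than $\gamma m$ cells and own all but at most $\lambda$ of them. By Lemma 9, only $o(n^2)$ pairs of these walks share a cell.

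If $\Pi$ crosses $\Pi^*$, their walks connect the two pairs of opposite sides of a rectangle, so they share a cell. If moreover both have a side longer than $\gamma m$, then by (5) both walks are kept, except on an event of probability $o(1)$. Averaging over the satellites finishes the proof. ∎

## 4 Proof of the Main Theorem

We rescale by $m$ and pass to a limit, which removes all error terms.

Let $\rho_n$ be the continuous function on $[0,42]$ that has slope $v(t)$ on $[t/m,(t+h)/m]$ and satisfies $\rho_n(t/m)=r(t)/m$ at the first regular time. If no time is regular, put $\rho_n=0$. By Lemma 8,
$$|\rho_n(t/m)-r(t)/m|\le g/m\ \text{ for all regular }t,\qquad |\rho_n(42)-\rho_n(0)|\le g/m, \tag{6}$$
and $g/m\to0$ in probability.

The functions $\rho_n$ are uniformly bounded and $1$-Lipschitz, so they lie in a compact set for the uniform norm. Along a subsequence, the triple $(\rho_n,\Pi/m,\Pi^*/m)$ therefore converges in distribution to a triple $(\rho,\sigma,\sigma^*)$. Here $\rho$ is a random $1$-Lipschitz function with $\rho(0)=\rho(42)$. We use coordinates $(\xi,\eta)=(p,q)/m$ on the unit square. By (5), $\sigma$ is a segment on which $\xi$ is constant, and $\sigma^*$ is a segment on which $\eta$ is constant. Either may be a single point.

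**Lemma 11.** *The distribution of $\rho(\tau)$ does not depend on $\tau$. It has a density $x$ that is supported on $[0,4]$ and satisfies $x\le1/2$.*

*Proof.* For fixed $\tau$, the sample time nearest to $m\tau$ is regular with probability $1-o(1)$. So (1), (6), and $m/n\to1/2$ give the density bound.

Let $f$ be non-decreasing and continuously differentiable, and let $\tau<\tau'$. By (6) and (3),
$$\mathbb E\bigl[f(\rho_n(\tau'))-f(\rho_n(\tau))\bigr]=\mathbb E\Bigl[\frac hm\sum_{\substack{m\tau\le t<m\tau'\\ t\text{ regular}}}f'\Bigl(\frac{r(t)}m\Bigr)v(t)\Bigr]+o(1)\ge-o(1).$$
Hence $\mathbb E f(\rho(\tau))$ is non-decreasing in $\tau$. Since $\rho(0)=\rho(42)$, it is constant. These expectations determine the distribution. ∎

**Lemma 12.** *For almost every $y$ we have $x(y)\,x(4-y)=0$.*

*Proof.* Let the phase that defines $\Pi$ start at time $m\tau_0$. Up to $o(1)$, the swap belonging to $(\xi,\eta)$ occurs at the rescaled time and rank
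$$(\tau,y)=(\tau_0+1+\eta-\xi,\ \xi+\eta).$$
This map has Jacobian $2$. Let $\varphi\ge0$ be continuous with compact support in the open unit square, and regard it also as a function of $(\tau,y)$. By Lemma 11,
$$\mathbb E\Bigl[\frac hm\sum_{t\text{ regular}}\varphi\Bigl(\frac tm,\frac{r(t)}m\Bigr)\Bigr]\longrightarrow2\iint\varphi(\xi,\eta)\,x(\xi+\eta)\,d\xi\,d\eta .$$
For large $n$, every time that contributes has its pivot in the active interval, so $v(t)=\pm1$. By (3), the times with $v(t)=1$ account for at least half of the limit. By (5), their contribution tends to $\mathbb E\int_\sigma\varphi\,d\eta$.

Thus the expected length measure of $\sigma$ on the open square has a density $\mu$ with
$$x(\xi+\eta)\le\mu(\xi,\eta)\le2x(\xi+\eta).$$
Half a turn later the order is reversed. So the same argument gives a density $\mu^*(\xi,\eta)\ge x(4-\xi-\eta)$ for $\sigma^*$.

Take $\sigma=\{\xi_0\}\times Y$ and $\sigma^*=Y^*\times\{\eta_0\}$ from independent copies of the limit. On the event that $Y$ has positive length and $0<\xi_0<1$, the variable $\xi_0$ has a density $\nu$, because $\mu$ exists. Conditioning on this event as well, we have
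$$\mu(\xi,\eta)=\nu(\xi)\Pr[\eta\in\operatorname{int}Y\mid\xi_0=\xi],$$
and similarly for $\mu^*$. The two segments cross exactly when $\eta_0\in\operatorname{int}Y$ and $\xi_0\in\operatorname{int}Y^*$. By independence, this has probability $\iint\mu\mu^*$.

For two rectangles, crossing and both having a side longer than $\gamma$ is an open condition. By Proposition 10, it has probability zero in the limit, for every $\gamma>0$. Hence $\iint\mu\mu^*=0$. This proves the claim for $0<y<2$, and the rest follows by symmetry. ∎

We can now prove the main result, which we state once more.

**Theorem 2.** *There is a constant $c>0$ such that for every sufficiently large $n$ there is a set $P_n$ of $2n$ points in general position for which every partition of $K(P_n)$ into spanning trees has at least $c\,n^{2+1/11}$ monochromatic crossings.*

*Proof.* Otherwise we obtain the random function $\rho$ above. Put
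$$\alpha=\int_1^2x(y)\,dy,\qquad \beta=\int_2^3x(y)\,dy.$$
By Lemmas 11 and 12, $x(y)+x(4-y)\le1/2$ almost everywhere. So $[0,1]\cup[3,4]$ has probability at most $1/2$, and
$$\alpha+\beta\ge1/2. \tag{7}$$
We will show that $\alpha+\beta\le1/3$.

First, $\rho$ does not cross the level $2$. By Lemma 12, the set $N=\{y:x(y)=0\}$ has positive measure in every neighborhood of $2$. By Fubini's theorem, almost surely the times with $\rho(\tau)\in N$ form a null set. Lipschitz functions map null sets to null sets, so $2$ is not in the interior of the range of $\rho$. Hence almost surely exactly one of the following events holds:
$$L=\{\rho\le2\text{ throughout}\},\qquad U=\{\rho\ge2\text{ throughout}\}.$$

During the pauses, the four clusters occupy disjoint intervals of the order. Listing their indices from bottom to top, a full turn runs cyclically through the twelve orders
$$2031,\ 2301,\ 3201,\ 3021,\quad 3012,\ 3102,\ 1302,\ 1032,\quad 1023,\ 1203,\ 2103,\ 2013.$$
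The relabeling $1\to2\to3\to1$ shifts this list by four places.

For each order $o$, fix a rescaled time in the interior of a pause with that order. Let $[o,i]$ be the event that $i-1<\rho<i$ at this time. It corresponds to a pivot in the $i$-th cluster from the bottom. By Lemma 11, its probability does not depend on $o$. From now on we ignore null events. Observation 6 and (6) give the following rule.

> Let $o'$ come two places after $o$. If the $j$-th cluster of $o'$ lies below the $i$-th cluster of $o$ in both orders, then $[o,i]$ and $[o',j]$ are disjoint.

*The lower half.* The cluster $C_2$ lies below $C_0$ in both $2031$ and $3201$. So $[2031,2]$ and $[3201,2]$ are disjoint.

The cluster $C_3$ is lowest in both $3201$ and $3012$. So $[3012,1]\subseteq[3201,1]$, and these events are equal because their probabilities agree. Taking complements in $L$ gives $[3201,2]=[3012,2]$.

Thus $[2031,2]$ and $[3012,2]$ are disjoint. Repeating the argument after relabeling, we see that $[2031,2]$, $[3012,2]$, and $[1023,2]$ are pairwise disjoint subsets of $L$. Hence $3\alpha\le\Pr[L]$.

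*The upper half.* The cluster $C_0$ lies below $C_2$ in both $3021$ and $3102$. So $[3021,3]$ and $[3102,3]$ are disjoint.

The cluster $C_1$ is highest in both $2301$ and $3021$. So $[2301,4]\subseteq[3021,4]$, and again these events are equal. Taking complements in $U$ gives $[2301,3]=[3021,3]$.

As before, $[2301,3]$, $[3102,3]$, and $[1203,3]$ are pairwise disjoint subsets of $U$. Hence $3\beta\le\Pr[U]$.

Together these give $\alpha+\beta\le1/3$, which contradicts (7). ∎

## 5 Conclusion

The conjecture on partitions into plane spanning trees fails by a polynomial margin, and allowing a bounded number of crossings per edge does not repair it. We did not optimize the exponent. Since a tree has $O(n^2)$ crossings, the number of monochromatic crossings needed in the worst case lies between $\Omega(n^{23/11})$ and $O(n^3)$. Its order of magnitude remains open.

Our proof uses that every part reaches every vertex, so it leaves the corresponding problem for arbitrary subgraphs unresolved.

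**Question 13.** *Is there a constant $k$ such that every complete geometric graph on $2n$ vertices has a partition into $n$ $k$-planar subgraphs?*
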